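# Universal Finite-size Scaling Functions and Exact Metric Factors for All Periodic Planar Ising Ferromagnets

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that the zero-field Ising ferromagnet on a torus has the same finite-size scaling functions on every doubly periodic planar lattice, and we obtain the non-universal metric factors in closed form. We also find the corrections to all orders throughout the critical region. In terms of exact nonlinear scaling fields, they contain only even powers of the inverse size and are generated by fields of spin 4, 6, 8, ….

PACS numbers: 05.50.+q, 75.10.-b

Finite-size scaling makes it possible to compare critical systems of different sizes and microscopic structures. In 1984 Privman and Fisher argued that the members of a universality class share universal finite-size scaling functions (UFSSF's) once their variables are multiplied by non-universal metric factors [1], and simulations later supported this idea [2]. Wu, Hu, and Izmailian tested it with the exact Ising partition functions of the square (sq), plane triangular (pt), and honeycomb (hc) lattices, fixing the metric factors by matching slopes and displaying the collapse graphically [3]. The off-critical scaling limit on a torus has been derived for the sq [4, 5] and pt [6] lattices, and it is the partition function of a free massive fermion [7]. Higher corrections at the critical point are known for the sq, pt, and hc lattices [8, 9]. Caselle *et al.* conjectured that all irrelevant corrections come from the breaking of rotational symmetry, and asked whether this holds beyond the sq and pt lattices [10]. These calculations rely on explicit dispersion relations. For a general periodic planar lattice, Kenyon, Sun, and Wilson [11] and Cimasoni [12] found the constant term of $\ln Z$ at fixed temperature, which gives the scaling function only where its argument is $0$ or $\pm\infty$.

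Here we determine the whole scaling function and its metric factors for every such lattice, together with a complete expansion of the corrections with uniform error bounds (see Eqs. (10) and (11) below). The limiting function is that of [4–7]. What is new is the proof of its universality and the expansion around it, which establishes the zero-field consequences of the conjecture of [10] for the partition function on all these lattices.

Consider a connected, locally finite, doubly periodic graph in the plane, with straight non-crossing bonds, bounded faces, and periodic couplings $J_e>0$. We choose the unit of length so that there is one site per unit area. Two independent translations $\lambda_1,\lambda_2$ of the graph generate a lattice $\Lambda$ and define a torus with $L^2$ sites. We assume that $|\lambda_1|/L$ and $|\lambda_2|/L$ stay below a fixed constant, and all estimates are uniform over such tori. The partition function is

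$$Z^B=\sum_{\{\sigma\}}\exp\Big(\beta\sum_e\gamma_eJ_e\sigma_e\Big),\tag{1}$$

where $\sigma_e=\sigma_i\sigma_j$ for the bond $e=\langle ij\rangle$, and $\gamma_e=\pm1$ changes sign across each antiperiodic seam. We identify the periodic (p) or antiperiodic (a) boundary conditions $B=$ pp, pa, ap, aa with the four characters $\Lambda\to\{\pm1\}$, pp being the trivial one.

Let $P(k)=\det[1-H(k)]$ be the Kac–Ward determinant of one unit cell. The matrix $H$ is indexed by oriented bonds. If $e'$ continues $e$ without backtracking and turns by the angle $\alpha$, then $H_{ee'}=e^{ik\cdot e+i\alpha/2}\tanh\beta J_e$, and otherwise $H_{ee'}=0$. The function $P$ is a real, even trigonometric polynomial in $k$. We use three published facts.

(i) The Kac–Ward formula on the torus [13], after Fourier transformation, reads

$$Z^B=\tfrac12e^{L^2f_0}\sum_\chi\varepsilon^B_\chi\,\Omega_\chi,\qquad \Omega_\chi^2=\prod_kP(k).\tag{2}$$

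Here $\chi$ runs over the four characters, $\varepsilon^B_\chi$ is $-1$ for $\chi=B$ and $+1$ otherwise, and $e^{L^2f_0}=2^{L^2}\prod_e\cosh\beta J_e$. The product is over the momenta in the Brillouin zone (BZ) with $e^{ik\cdot\lambda}=\chi(\lambda)$ for all $\lambda\in\Lambda$. Each $\Omega_\chi$ is a polynomial in the $\tanh\beta J_e$ with constant term 1.

(ii) We have $P(k)>0$ for all $k\ne0$ in the BZ. Also $P(0)=p(\beta)^2$, where $p$ is $\Omega_{\rm pp}$ for a single cell, and the only positive zero of $p$ is the critical point $\beta_c$ [13].

(iii) At $\beta_c$ we have $P(k)=k\cdot Ak+O(|k|^4)$ with $A$ positive definite. This follows from the Harnack property of the curve $P=0$ [12–14].

To obtain a nonzero metric factor, we first show that $p'(\beta_c)<0$. With Ginibre's duplicate spins $\sigma'_i=\sigma_i\zeta_i$ [15], we have on any torus

$$Z^B\partial_\beta Z^{\rm pp}-Z^{\rm pp}\partial_\beta Z^B=\sum_{\{\zeta\}}\sum_eJ_e(1-\gamma_e\zeta_e)\sum_{\{\sigma\}}\sigma_e\exp\Big[\beta\sum_{e'}J_{e'}(1+\gamma_{e'}\zeta_{e'})\sigma_{e'}\Big].\tag{3}$$

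Expanding the exponential shows that each inner sum is nonnegative. It is positive if the ends of $e$ are joined by bonds with $\gamma\zeta=1$. Choose $\zeta$ so that $\gamma\zeta=1$ on a spanning tree. For $B\ne$ pp some closed path has $\prod\gamma_e=-1$, so some bond has $\gamma_e\zeta_e=-1$. Hence $\partial_\beta(Z^B/Z^{\rm pp})<0$. For a single cell, Eq. (2) makes $p$ a positive multiple of $\sum_{B\neq{\rm pp}}Z^B/Z^{\rm pp}-1$, and the claim follows.

We next construct the scaling fields. Near $k=0$ and $\beta=\beta_c$ there is an exact factorization

$$P(k)=U(k)\,[m^2+Q(k)],\qquad Q(k)=|q|^2+\sum_{s=4,6,8,\dots}{\rm Re}\,(g_sq^s),\tag{4}$$

where $q=Sk$ is regarded as a complex number, $S$ is a real matrix with $\det S=1$, and $U>0$. The series converges, $U$ is analytic in $k$, and $U$, $S$, $m$, $g_s$ are analytic in $\beta$. The point of Eq. (4) is that terms such as $|q|^4$ and $|q|^2q^4$ are absent. For complex $\beta$, all such expressions are continued analytically in the entries of $S$ and in ${\rm Re}\,g_s$, ${\rm Im}\,g_s$.

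To prove Eq. (4), put $a=\sqrt{\det A}$ and

$$S=\exp\begin{pmatrix}b_1&b_2\\b_2&-b_1\end{pmatrix}(A/a)^{1/2}.$$

Write $u=q_1+iq_2$, $v=q_1-iq_2$, and $P/a=uv+X$. Consider series $\sum F_{ij}u^iv^j$ whose coefficients are analytic in $(\beta-\beta_c,b_1,b_2)$ on a small polydisc. They form a Banach algebra with the norm $\sum\rho_0^{i+j}\sup|F_{ij}|$. At the center of the polydisc $X=O(|q|^4)$, so $\|X\|\le\rho_0^2/4$ if we first take $\rho_0$ small and then shrink the polydisc.

As in the Weierstrass–Grauert division [16], let $\mathcal D$ discard the monomials not divisible by $uv$ and divide the others by $uv$. Since $\|\mathcal D\|\le\rho_0^{-2}$, the equation $V=1-\mathcal D(VX)$ has a unique solution, and $\|V-1\|\le1/3$. By uniqueness, $V$ is even, and it is real for real arguments. We have $\mathcal D(VP/a)=1$, that is,

$$VP/a=V(0)p^2/a+|q|^2+\sum_{s=2,4,\dots}{\rm Re}\,(g_sq^s).$$

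At $\beta_c$, comparison of the quadratic terms gives $V(0)=1+O(b)$ and $g_2=-2(b_1-ib_2)+O(b^2)$. The implicit function theorem therefore yields analytic functions $b_1(\beta),b_2(\beta)$ for which $g_2=0$. This proves Eq. (4), with $U=a/V$ and $m=p\sqrt{V(0)/a}$.

In terms of $\epsilon=(T-T_c)/T_c$, we obtain the exact metric factor

$$m=D_2\,\epsilon+O(\epsilon^2),\qquad D_2=\frac{\beta_c\,|p'(\beta_c)|}{(\det A)^{1/4}}>0.\tag{5}$$

The scaling variable is $x=mL$. The shape of the torus is the lattice $\mathcal L=L^{-1}(S^{T})^{-1}\Lambda\subset\mathbb C$, which has unit cell area. We denote the ratio of its two periods by $\omega$.

The bulk free energy $f=f_0+\frac12\int_{\rm BZ}\ln P\,d^2k/(2\pi)^2$ has the form

$$f=f_{\rm reg}-\frac{M^2}{8\pi}\ln m^2,\qquad M^2=\mathcal M(m^2),\qquad \mathcal M(\mu)=\sum_{j\ge0}c_j\mu^{j+1}.\tag{6}$$

Here $f_{\rm reg}$ is analytic at $\beta_c$, and the $c_j$ are universal polynomials in the $g_s$ and $\bar g_s$, with $c_0=1$, $c_1=0$, $c_2=|g_4|^2$. Thus $M$ is the nonlinear thermal field of Aharony and Fisher [17].

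To see this, take $\rho\ll\rho_0$ and a smooth even cutoff $0\le\varphi\le1$ that equals 1 for $|k|\le\rho/2$ and 0 for $|k|\geq\rho$. Then $\ln P=G+\varphi\ln(m^2+Q)$, where $G=\varphi\ln U+(1-\varphi)\ln P$. By (ii), $G$ is smooth and periodic in $k$ and analytic in $\beta$. It remains to study

$$I(\mu)=\frac12\int\frac{d^2k}{(2\pi)^2}\,\varphi\ln(\mu+Q).$$

The region $|k|>\rho/2$ gives an analytic contribution. Inside it, solve $Q=y$ on the ray of angle $\theta$ as $|k|^2=\nu(y,\theta)$, which is analytic in $y$ and $\beta$. Let $y_1$ be the value of $Q$ at $|k|=\rho/2$. Then

$$\int_0^{y_1}\ln(\mu+y)\,\partial_y\nu\,dy=\nu(-\mu)\ln\mu+[\nu(y_1)-\nu(-\mu)]\ln(\mu+y_1)-\int_0^{y_1}\frac{\nu(y)-\nu(-\mu)}{y+\mu}\,dy.$$

The last two terms are analytic in $(\mu,\beta)$ near $(0,\beta_c)$. Hence $I=I_{\rm reg}-\mathcal M(\mu)\ln\mu/8\pi$, with $I_{\rm reg}$ analytic and $\mathcal M(\mu)=-\mathcal A(-\mu)/\pi$. Here $\mathcal A(y)=\frac12\int\nu\,d\theta$ is the area of $\{Q\le y\}$. Since $\det S=1$, this area can be computed in the $q$ plane by reverting the series (4), which gives the $c_j$.

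We now define the universal functions. For real $x\ne0$ and $\kappa\in\mathbb C$, expand in a parameter $h$,

$$\ln\Big[x^2+|\kappa|^2+\sum_{j\ge1}h^j\,{\rm Re}\,(g_{2j+2}\kappa^{2j+2})\Big]=\sum_{j\ge0}h^j\ell_j(\kappa),\tag{7}$$

and set

$$\psi_{\chi,j}=\frac12\sum_{r\in\mathcal L\setminus0}\chi(r)\,\hat\ell_j(r),\qquad \hat\ell_j(r)=\int\frac{d^2\kappa}{(2\pi)^2}\,e^{i\kappa\cdot r}\ell_j(\kappa).\tag{8}$$

These Fourier transforms are taken in the sense of distributions. Away from $r=0$ they are smooth and rapidly decreasing. With ${\rm sg}_{\rm pp}={\rm sgn}\,x$ and ${\rm sg}_\chi=1$ otherwise, define $\mathcal Z^B_j$ by the formal series

$$\sum_{j\ge0}h^j\mathcal Z^B_j=\frac12\sum_\chi\varepsilon^B_\chi\,{\rm sg}_\chi\exp\sum_{j\ge0}h^j\tilde\psi_{\chi,j},\qquad \tilde\psi_{\chi,j}=\psi_{\chi,j}-\frac{c_j}{8\pi}x^{2j+2}\ln x^2.\tag{9}$$

The lattice enters $\mathcal Z_j^B$ only through the arguments $x$ and $\mathcal L$, and polynomially through $g_4,\dots,g_{2j+2}$ and their conjugates.

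Our main result is the following. *Each $\mathcal Z^B_j$ extends to an entire function of $x$. For every $n\ge1$ and $x_0>0$, as $L\to\infty$,*

$$Z^B=\exp\Big\{L^2\Big[f_{\rm reg}+\frac{M^2}{4\pi}\ln L\Big]\Big\}\,\Big[\sum_{j=0}^{n-1}\frac{\mathcal Z^B_j}{L^{2j}}+O(L^{-2n})\Big]\tag{10}$$

*uniformly for complex $\beta$ near $\beta_c$ with $|x|\le x_0$. For real $\beta$ in a fixed neighborhood of $\beta_c$ with $|x|\ge1$, and for every $N$, we have uniformly*

$$Z^B=\frac12e^{L^2f}\sum_\chi\varepsilon^B_\chi\,{\rm sg}_\chi\exp\Big[\sum_{j=0}^{n-1}\frac{\psi_{\chi,j}}{L^{2j}}+O\big(L^{-2n}|x|^{-N}\big)\Big].\tag{11}$$

Equation (10) describes the scaling window, and Eq. (11) describes the crossover to the bulk.

To prove them, put $h=L^{-2}$, $\xi=Lk$, $\kappa=S\xi$, and $Q_h(\xi)=L^2Q(\xi/L)$. Then $x^2+Q_h$ is the bracket in Eq. (7). We treat $z=x^2$ as a variable independent of $\beta$ and define

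$$F(z)=\frac12\sum_\xi\varphi(\xi/L)\ln\big[h\,(z+Q_h(\xi))\big],\tag{12}$$

where $\xi/L$ runs over the momenta allowed by $\chi$. Then

$$\Omega_\chi=\exp\Big[\frac12\sum_kG(k)\Big]\,e^{F(x^2)}.\tag{13}$$

In $e^F$ we combine the factors of $\xi$ and $-\xi$, and we take the factor of $\xi=0$, present only for pp, to be $m$. For $\beta<\beta_c$ both sides of Eq. (13) are positive and have the same square. The equation therefore holds in the regions of Eqs. (10) and (11) by analytic continuation. Because $G$ is smooth and periodic, Poisson summation replaces $\sum_kG$ by $L^2\int_{\rm BZ}G\,d^2k/(2\pi)^2$, with an error smaller than every power of $1/L$.

We first expand $F$ for $|\arg z|\le\pi/4$ and $1/2\le|z|\le\rho^2L^2$, with $\beta$ in a small complex disc. Put $Y^2=|z|+|\xi|^2$ and

$$\mathcal R(\xi)=\varphi(\xi/L)\ln[h(z+Q_h)]-\ln h-\sum_{j<n}h^j\ell_j.$$

We claim that each $\xi$ derivative of order $l\ge1$ satisfies

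$$|\partial^l\mathcal R|\le C_l\,h^nY^{2n-l}.\tag{14}$$

The real part of $z+|\kappa|^2$ is at least a constant times $Y^2$. Hence there is a $c>0$, independent of $\rho$, such that $\ln(z+Q_h)-\ell_0$ is analytic and bounded when $\xi$ is shifted by a complex vector of length below $cY$ and $h$ is complex with $|h|\le c/Y^2$. Take $4\rho^2\le c$, so that the actual $h$ lies within half this radius whenever $|\xi|\le\rho L$.

For $|\xi|\le\rho L/2$, $\mathcal R$ is the Taylor remainder in $h$ of this function, and Cauchy's estimates give Eq. (14). For $|\xi|\ge\rho L/2$ we have $hY^2\ge\rho^2/4$, and every term of $\mathcal R$ satisfies Eq. (14) separately. Indeed $\partial^l\ell_j=O(Y^{2j-l})$, while the first term has derivatives $O(L^{-l})$ and vanishes unless $Y=O(L)$.

Integrating by parts $l>2n+2$ times now gives $|\hat{\mathcal R}(r)|\le Ch^n|r|^{-l}|z|^{n+1-l/2}$ for the Fourier transform in $\xi$. This is summable over the nonzero points of $\Lambda/L$. Poisson summation of Eq. (12) thus yields

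$$F(z)=L^2I(hz)+\sum_{j<n}h^j\psi_{\chi,j}+O(h^n|z|^{-N}).\tag{15}$$

Together with Eqs. (2) and (13), this proves Eq. (11).

To reach $x=0$ and the complex zeros, we continue from $z=1$ with Weierstrass canonical factors. For $|z-1|\le1/2$, Eq. (15) and the decomposition of $I$ give

$$F=F_0+\sum_{j<n}h^j\tilde\psi_{\chi,j}+O(h^n),\qquad F_0(z)=L^2\Big[I_{\rm reg}(hz)+\frac{\mathcal M(hz)}{4\pi}\ln L\Big].\tag{16}$$

Let $[F]$ be the Taylor polynomial of $F$ at $z=1$ of degree $d=n+1$. On $|z|\le x_0^2$ we have $F_0-[F_0]=O(h^d\ln L)$. Cauchy's estimates applied to Eq. (16) therefore give

$$[F]=F_0+\sum_{j<n}h^j[\tilde\psi_{\chi,j}]+O(h^n)$$

on this whole disc. The remaining factor is exactly

$$e^{F-[F]}=\prod_\xi\mathcal E\Big(\frac{z-1}{1+Q_h(\xi)}\Big)^{\varphi(\xi/L)/2},\qquad \mathcal E(w)=(1+w)\exp\sum_{i=1}^d\frac{(-w)^i}{i}.\tag{17}$$

For $|\xi|$ above a constant depending on $x_0$, $\ln\mathcal E$ is analytic in $|h|\le c'/|\xi|^2$ and is $O(|\xi|^{-2d-2})$ there. The constant $c'$ is independent of $\rho$ and $x_0$, and we take $2\rho^2\le c'$. The $j$th Taylor coefficient in $h$ is then $O(|\xi|^{2j-2d-2})$. For $|\xi|\le\rho L$ the remainder after $n$ terms is $O(h^n|\xi|^{-4})$, which is summable. The momenta with $|\xi|>\rho L/2$ contribute $O(h^d)$, both to the exact sum and to the sum of the first $n$ Taylor terms, so the cutoff may be removed from the latter.

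The other factors in Eq. (17) are bounded in number and analytic in $h$. Each pair $\pm\xi$ gives an entire function of $z$, and $\xi=0$ gives $x$ times the exponential of a polynomial. It follows that

$$e^{F-F_0}=\sum_{j<n}h^j\mathcal P_{\chi,j}(x)+O(h^n),\qquad |x|\le x_0,$$

with coefficients analytic in $x$.

These estimates on $F$ hold for every large real $L$ at fixed $\Lambda/L$, $\beta$, and $z$. The coefficients are therefore unique, and since $x_0$ is arbitrary they are entire. Comparison with Eq. (16) near $x=1$ shows that $\sum h^j\mathcal P_{\chi,j}=\exp\sum h^j\tilde\psi_{\chi,j}$. This extends to all $x>0$ by analyticity. It extends to $x<0$ with the factor ${\rm sg}_\chi$, because $e^F$ is odd in $x$ for pp and even otherwise. Equations (2) and (13) now give Eq. (10), and the proof is complete.

We turn to the UFSSF's. The transform of $\ell_0$ is $-|x|K_1(|xr|)/(\pi|r|)$, where $K_s$ is the modified Bessel function. The scaling function of the free energy is therefore

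$$W^B(x,\omega)=\ln\mathcal Z^B_0=\ln\Big[\frac12\sum_\chi\varepsilon^B_\chi\mathcal P_\chi\Big],$$

$$\mathcal P_\chi={\rm sg}_\chi\exp\Big[-\frac{x^2}{8\pi}\ln x^2-\frac{|x|}{2\pi}\sum_{r\in\mathcal L\setminus0}\chi(r)\frac{K_1(|xr|)}{|r|}\Big].\tag{18}$$

By Eq. (17) at $h=0$, the zeros of $\mathcal P_\chi=\mathcal P_{\chi,0}$ are the points $x=\pm i|\kappa|$, with $\kappa$ running over the allowed momenta.

The logarithm in Eq. (18) exists for all real $x$. For pp this is because $K_1>0$ gives $|\mathcal P_{\rm pp}|\le\mathcal P_\chi$, and $\mathcal P_\chi>0$, for $\chi\ne$ pp. For the other cases, every shape is a limit of shapes of large tori, so Eqs. (3) and (10) show that $\mathcal Z_0^B/\mathcal Z_0^{\rm pp}$ is nonnegative and nondecreasing in $x$. It is analytic and tends to 1 as $x\to+\infty$, so it cannot vanish.

Hence, on a complex neighborhood of any bounded real interval of $x$,

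$$\ln Z^B=L^2\Big[f_{\rm reg}+\frac{M^2}{4\pi}\ln L\Big]+W^B(x,\omega)+O(L^{-2}).\tag{19}$$

By Cauchy's estimates, Eq. (19) may be differentiated any number of times in $\beta$, and each derivative multiplies the error by $L$. In terms of $\tau=D_2L\epsilon$ and $\omega_c=\omega(\beta_c)$, the internal energy and the specific heat per site are

$$E^B=-\partial_\beta\Big[f_{\rm reg}+\frac{M^2}{4\pi}\ln L\Big]+\frac{D_2}{\beta_cL}\,\partial_\tau W^B(\tau,\omega_c)+O(L^{-2}),\tag{20}$$

$$\frac{C^B}{k_B}=\frac{D_2^2}{2\pi}\ln L+\beta_c^2f''_{\rm reg}(\beta_c)+D_2^2\,\partial^2_\tau W^B(\tau,\omega_c)+O\Big(\frac{\ln L}{L}\Big).\tag{21}$$

The residual specific heat $\Delta^B$ of [3] equals $[C^B(\tau)-C^B(0)]/k_B$ up to $O(1/L)$. Thus $D_1\Delta^B$ has the same limit on all lattices, with

$$D_1=D_2^{-2}.\tag{22}$$

There is only one independent metric factor, and it depends on neither the shape nor the boundary condition. Moreover, when the shapes converge, Eq. (10) and Hurwitz's theorem show that the Fisher zeros in the $x$ plane converge to the zeros of $\mathcal Z_0^B$. They too are universal.

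TABLE I: Metric factor $D_2$ and leading irrelevant field at $\beta_c$ for equal couplings $J$, from Eqs. (4) and (5) and the polynomials $P$ in [3, 18]. The real axis lies along a shortest translation.

| lattice | $\beta_cJ$ | $(D_2/\beta_cJ)^2$ | $D_2$ | leading field |
|---|---|---|---|---|
| sq | $\frac12\ln(1+\sqrt2)$ | $16$ | 1.7627 | $g_4=-1/48$ |
| pt | $\frac14\ln3$ | $24\sqrt3$ | 1.7708 | $g_6=1/4320$ |
| hc | $\frac12\ln(2+\sqrt3)$ | $4\sqrt3$ | 1.7332 | $g_6=1/1080$ |
| kagome | $\frac14\ln(3+2\sqrt3)$ | $8\sqrt3$ | 1.7368 | $g_6=1/480$ |

Examples are listed in Table I. By Eq. (6), $D_2^2/2\pi$ is the amplitude of the bulk specific heat, which was computed for the Archimedean lattices in [18]. The square-octagon lattice is an example whose $P$ is not of the three-cosine form used in [3, 6]. With $t=\tanh\beta J$ it has [18]

$$P=(1-4t^3-t^4)^2+8t^3(1-t^4)\sum_{i=1,2}\sin^2k_i+4t^4(1-t^2)^2\sum_\pm\sin^2(k_1\pm k_2).$$

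At the positive root of $1-4t^3-t^4$ we find

$$\Big(\frac{D_2}{\beta_cJ}\Big)^2=\frac{2t(3+t)^2(1-t^2)}{1+t+t^2-t^3},\qquad g_4=-\frac{1-2t+t^2+2t^3}{12\,(1+t+t^2-t^3)}.$$

To compare with [3], we normalize the metric factors by those of the sq lattice. Equation (22) then gives $D_1/D_2=(D_{2,\rm sq}/D_{2,\rm pt})^3\approx0.9864$ for pt and $(D_{2,\rm sq}/D_{2,\rm hc})^3\approx1.0520$ for hc. These are the values observed in [3] for aspect ratios $0.05\lesssim R\lesssim0.75$. The different values found there at $R=1$ come from a mismatch of shapes. The proportions $1:\sqrt3/2:\sqrt3$ give $\omega=i/R$ for sq, but $\omega=(i+1/\sqrt3)/R$, up to reflection, for pt and hc.

No choice of metric factors can compensate for such a mismatch. Suppose that $\alpha W^{\rm pp}(Dx,\omega)-W^{\rm pp}(x,\omega')$, with $\alpha,D>0$, has a constant second derivative, so that it is a quadratic polynomial. By Eq. (18), $W^{\rm pp}+x^2\ln x^2/8\pi$ tends to $0$ as $x\to+\infty$ and to $\ln2$ as $x\to-\infty$. The first limit forces $\alpha D^2=1$ and makes the polynomial equal to $-x^2\ln D^2/8\pi$. The second then forces $\alpha=D=1$.

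The two functions $\mathcal Z_0^{\rm pp}$ thus coincide, and so do their odd parts $-\mathcal P_{\rm pp}/2$. The zeros of these give the lengths of the dual lattice vectors with multiplicity, which determine a planar lattice up to isometry. The pp collapse is therefore asymptotically exact if and only if the shapes are isometric. For the tori plotted in [3], it is exact between pt and hc, and only approximate between these and sq.

Finally, we consider the corrections. Let $s$ be the lowest spin for which $g_s$ is not identically zero. Such a spin exists. Otherwise $P$ would vanish at $\beta_c$ on the complex line $v=0$, where it is a nontrivial sum of exponentials with distinct frequencies. The first correction in Eq. (7) is ${\rm Re}(g_s\kappa^s)/(x^2+|\kappa|^2)$, and the corresponding $c_j$ vanishes by angular averaging. The leading correction to $W^B$ in Eq. (19) is therefore

$$\frac{(-1)^{s/2}x^s}{8\pi L^{s-2}\,\mathcal Z_0^B}\sum_\chi\varepsilon_\chi^B\,\mathcal P_\chi\sum_{r\in\mathcal L\setminus0}\chi(r)\,K_s(|xr|)\,{\rm Re}\Big(g_s\frac{r^s}{|r|^s}\Big).\tag{23}$$

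As a check, take $g_4=-1/48$ and $x\to0$, and keep only the multiples of one antiperiodic period of length $L_1$ along a lattice axis. Then $\psi_{\chi,0}+h\psi_{\chi,1}$ contributes $\pi/(12L_1^2)+7\pi^3/(1440L_1^4)$ per site, which is the known expansion for the sq strip [19].

Suppose that the graph, its couplings, and its translation lattice have a threefold or fourfold rotation symmetry. The series $V$ at $b=0$ then has the same symmetry, by uniqueness. Hence $S=1$ at all temperatures near $T_c$, and only spins divisible by 6, or by 4 respectively, occur. In particular, the error in Eq. (19) is $O(L^{-4})$ on every lattice with threefold symmetry, whatever the shape of the torus.

On any lattice, Eqs. (10) and (11) need no irrelevant field of spin zero at any order, as conjectured in [10]. Equation (10) also shows that, at fixed $\Lambda/L$, the critical specific heat is $(D_2^2/2\pi)\ln L$ plus an asymptotic series in $1/L$ with no further logarithms. This extends the result of [8, 9] to all periodic planar ferromagnets.

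Our results concern zero magnetic field and tori of bounded aspect ratio, and they do not determine the magnetic metric factor of [1]. The derivation of Eqs. (10) and (11) uses only facts (i)–(iii) and $p'(\beta_c)\neq0$. It therefore applies as well to other Pfaffian models, including those with competing couplings, whenever these properties can be verified.

[1] V. Privman and M. E. Fisher, Phys. Rev. B **30**, 322 (1984).

[2] C.-K. Hu, C.-Y. Lin, and J.-A. Chen, Phys. Rev. Lett. **75**, 193 (1995); Y. Okabe and M. Kikuchi, Int. J. Mod. Phys. C **7**, 287 (1996).

[3] M.-C. Wu, C.-K. Hu, and N. Sh. Izmailian, Phys. Rev. E **67**, 065103(R) (2003).

[4] A. E. Ferdinand and M. E. Fisher, Phys. Rev. **185**, 832 (1969).

[5] H. Hobrecht and A. Hucht, SciPost Phys. **7**, 026 (2019).

[6] C. Nash and D. O'Connor, Phys. Rev. Lett. **76**, 1196 (1996); arXiv:hep-th/9606137.

[7] H. Saleur and C. Itzykson, J. Stat. Phys. **48**, 449 (1987); M. Berg, arXiv:2302.01185.

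[8] E. V. Ivashkevich, N. Sh. Izmailian, and C.-K. Hu, J. Phys. A **35**, 5543 (2002).

[9] J. Salas, J. Phys. A **34**, 1311 (2001); **35**, 1833 (2002).

[10] M. Caselle, M. Hasenbusch, A. Pelissetto, and E. Vicari, J. Phys. A **35**, 4861 (2002).

[11] R. W. Kenyon, N. Sun, and D. B. Wilson, Probab. Theory Relat. Fields **166**, 971 (2016).

[12] D. Cimasoni, *The dimer and Ising models on Klein bottles*, arXiv:2010.11047.

[13] D. Cimasoni and H. Duminil-Copin, Electron. J. Probab. **18**, no. 44 (2013).

[14] R. Kenyon and A. Okounkov, Duke Math. J. **131**, 499 (2006); G. Mikhalkin and H. Rullgård, Int. Math. Res. Not. **2001**, 441.

[15] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[16] H. Grauert, Invent. Math. **15**, 171 (1972).

[17] A. Aharony and M. E. Fisher, Phys. Rev. B **27**, 4394 (1983).

[18] L. Pierre, B. Bernu, and L. Messio, arXiv:2501.18569.

[19] N. Sh. Izmailian and C.-K. Hu, Phys. Rev. Lett. **86**, 5160 (2001).
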